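\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
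\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Image}{image}

\title{$C^0$-local maxima of the total $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact manifold of even dimension $n\ge4$, we show that a conformal class which locally maximizes the total $Q$-curvature along each smooth path maximizes it in a whole $C^0$-neighborhood. We characterize such classes, and for Einstein metrics of any sign we compare the criterion with the one for the Einstein--Hilbert functional. In particular, every positive Einstein metric that locally maximizes the Yamabe constant is a $C^0$-local maximum. For $n\ge6$ there is no global version: the total $Q$-curvature takes every real value on strictly convex hypersurfaces of $\bbR^{n+1}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,[g])$ be a compact Riemannian conformal manifold of even dimension $n=2m\ge4$. The integral $\Qbar$ of Branson's $Q$-curvature~\cite{Branson} depends only on $[g]$. By Graham--Hirachi~\cite{GH}, its critical points are the conformal classes whose Fefferman--Graham obstruction tensor $\caO$~\cite{FG} vanishes, and these include all conformally Einstein classes. At a critical point the Hessian of $\Qbar$ is $-\frac14P$, where $P$ is the critical GJMS operator on trace-free symmetric 2-tensors constructed by Matsumoto~\cite{Matsumoto}.

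This article is about the local maxima of $\Qbar$, a term that can be understood in very different ways. We call $[g]$ a \emph{pathwise local maximum} if $\Qbar(g_t)$ has a local maximum at $t=0$ for every smooth family of metrics with $g_0=g$. We call it a \emph{$C^0$-local maximum} if there is $\eps>0$ such that
\begin{equation}\label{eq:C0max}
\Qbar(\hat g)\le\Qbar(g)\qquad\text{for all smooth metrics $\hat g$ with $\|\hat g-g\|_{C^0}<\eps$.}
\end{equation}
In conformal terms, the competitors in \eqref{eq:C0max} are all the classes of small quasiconformal distortion relative to $[g]$. Nothing is assumed about their curvature.

For a metric of constant scalar curvature $2n(n-1)\lambda$ with Lichnerowicz Laplacian $\Delta_\mathrm{L}$, we put
\begin{equation}\label{eq:Lq}
L=\Delta_\mathrm{L}-4(n-1)\lambda,\qquad
q(L)=\prod_{j=1}^{m-1}(L+c_j\lambda),\qquad c_j=4j(n-2j-1).
\end{equation}
Kernels, eigenvalues and positivity of $L$ and $P$ always refer to their action on TT-tensors, that is, on trace-free and divergence-free ones. Our starting point is the main theorem of~\cite{Matsumoto}.

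\begin{thm}[Matsumoto]\label{thm:Matsumoto}
If $g$ is Einstein, then $P=Lq(L)$ on TT-tensors. If moreover $\lambda\ge0$ and $L>0$, then $\Qbar(g_t)$ has a local maximum at $t=0$ for each smooth family through $g$ whose initial velocity has nonzero TT-component.
\end{thm}

The case of the sphere is due to M\o ller--\O rsted~\cite{MO}, and Guillarmou--Moroianu--Schlenker~\cite{GMS} gave another proof of the formula. For $n=4$, where maximizing $\Qbar$ means minimizing the $L^2$-norm of the Weyl tensor, Gursky--Viaclovsky~\cite{GV} obtained extremality and rigidity theorems in H\"older neighborhoods, in which the curvature is controlled.

Our main theorem applies to all conformal classes and allows the Hessian to degenerate. When $\caO=0$, we denote by $F$ the Lyapunov--Schmidt reduction of $\Qbar$. It is a real-analytic function defined near the origin of the finite-dimensional space $\ker P$ (see Section~\ref{sec:Maxima}).

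\begin{thm}\label{thm:Main}
For a compact conformal manifold $(M,[g])$ of even dimension $n\ge4$, the following are equivalent:
\begin{enumerate}
\item[(i)] $[g]$ is a pathwise local maximum of $\Qbar$;
\item[(ii)] $[g]$ is a $C^0$-local maximum of $\Qbar$;
\item[(iii)] $\caO=0$, $P\ge0$, and $F$ has a local maximum at $0$.
\end{enumerate}
In this case, for small $\eps$, equality holds in \eqref{eq:C0max} exactly when $\hat g$ is obstruction-flat. If $\caO=0$ and $P>0$, then these conditions hold, and equality forces $\hat g=e^{2u}\phi^*g$ for a function $u$ and a diffeomorphism $\phi$.
\end{thm}

Thus every Einstein metric with $\lambda\ge0$ and $L>0$, the round sphere for instance, satisfies \eqref{eq:C0max}. The proof also gives $\Qbar(\hat g)\le\Qbar(g)+C\|\hat g-g\|_{C^0}$ near an arbitrary metric $g$ (Corollary~\ref{cor:Lipschitz}), so $\Qbar$ is upper semicontinuous under uniform convergence.

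For an Einstein metric, condition (iii) can be translated into a condition on a second-order functional. Let $f$ be the Lyapunov--Schmidt reduction of the Einstein--Hilbert functional to the space $\ker L$ of infinitesimal Einstein deformations (see Section~\ref{sec:Einstein}). We say that $g$ is \emph{integrable} if every element of $\ker L$ is the initial velocity of a smooth family of Einstein metrics.

\begin{thm}\label{thm:Einstein}
Let $(M,g)$ be a compact Einstein manifold of even dimension $n\ge4$.
\begin{enumerate}
\item Suppose that $\lambda\ne0$ and that none of $-c_1\lambda,\dots,-c_{m-1}\lambda$ is an eigenvalue of $L$. Then $[g]$ is a $C^0$-local maximum of $\Qbar$ if and only if $Lq(L)\ge0$ and $\lambda^{m-1}f$ has a local maximum at $0$.
\item Suppose that $\lambda>0$ and $L\ge0$. Then $[g]$ is a $C^0$-local maximum of $\Qbar$ if and only if it is a local maximum of the Yamabe constant in the $C^\infty$-topology.
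\item Suppose that $\lambda=0$ and $g$ is integrable. Then $[g]$ is a $C^0$-local maximum of $\Qbar$ if and only if $L\ge0$ or $n$ is divisible by $4$.
\end{enumerate}
In each of the three cases, whether or not $[g]$ is a local maximum, every obstruction-flat metric sufficiently $C^0$-close to $g$ is conformally Einstein.
\end{thm}

A local maximum of the Yamabe constant has $L\ge0$, so the ``if'' part of (2) needs no spectral hypothesis. Part (3) covers flat and Calabi--Yau manifolds together with their moduli. Two situations remain outside Theorem~\ref{thm:Einstein}: the excluded eigenvalues in (1), and nonintegrable Ricci-flat metrics. There Theorem~\ref{thm:Main} still applies, but we do not have a criterion in terms of $f$.

In dimension four the round metric is a global maximum on $S^4$, and Gursky~\cite{Gursky} proved $\Qbar\le\Qbar(S^4)$ for every class with nonnegative Yamabe constant. One would like to know whether either statement persists in higher dimensions, and whether $C^0$ can be weakened further. The answers are negative.

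\begin{thm}\label{thm:Global}
Let $n\ge6$ be even.
\begin{enumerate}
\item Every real number is the total $Q$-curvature of a compact strictly convex hypersurface of $\bbR^{n+1}$, and hence of a metric on $S^n$ with positive curvature operator.
\item There is $\Lambda=\Lambda(n)$ such that every compact $(M^n,g)$ carries metrics $g_i$ with $\Lambda^{-1}g\le g_i\le\Lambda g$ and $\Qbar(g_i)\to+\infty$ which converge to $g$ in $W^{j,p}$ whenever $1\le p<\infty$ and $jp<n$.
\end{enumerate}
\end{thm}

Let us describe the proofs. A Taylor expansion on a slice cannot give \eqref{eq:C0max} by itself, because the projection onto TT-tensors is unbounded on $C^0$. Instead we deform $\hat g$ by a gauge-fixed gradient flow of $\Qbar$, which is a variant of the obstruction flow of Bahuaud--Helliwell~\cite{BH}. We prove that smallness in $C^0$ alone makes this flow exist for a definite time, after which the metric is close to $g$ together with many derivatives. For the Ricci--DeTurck flow such estimates go back to Simon~\cite{Simon} and Koch--Lamm~\cite{KL}, and Bamler~\cite{Bamler} used them to pass scalar curvature bounds to $C^0$-limits. Theorem~\ref{thm:Einstein} rests on a nonlinear form of Matsumoto's factorization: for constant scalar curvature, $\caO$ is a multiple of $q(L)E$ up to terms quadratic in the trace-free Ricci tensor $E$. Theorem~\ref{thm:Global} comes from the fact that the $Q$-curvatures of $S^2\times\bbR^{n-2}$ and $S^4\times\bbR^{n-4}$ have opposite signs.

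Section~\ref{sec:Prelim} collects facts on the obstruction tensor and a slice lemma. The flow is studied in Section~\ref{sec:Smoothing}. Theorems~\ref{thm:Main}, \ref{thm:Einstein} and~\ref{thm:Global} are proved in Sections~\ref{sec:Maxima}, \ref{sec:Einstein} and~\ref{sec:Convex}, respectively.

Throughout, $M$ is connected and has no boundary, and metrics are positive definite. They are smooth unless a Sobolev class is specified. The unit sphere has $Q=(n-1)!$. Metrics of the form $e^{2u}\phi^*g$ are said to be \emph{equivalent} to $g$.

\section{Preliminaries}\label{sec:Prelim}

We write $\Delta=\nabla^*\nabla$, $(\delta h)_i=-\nabla^jh_{ij}$, $(\delta^*\xi)_{ij}=\nabla_{(i}\xi_{j)}$ and $\caB h=\delta h+\frac12d\tr h$. The linearized Ricci tensor is then
\begin{equation}\label{eq:RicPrime}
\Ric'_gh=\tfrac12\Delta_\mathrm{L}h-\delta^*\caB h.
\end{equation}

We recall the definition of $\caO$ from~\cite[Chapter 3]{FG}. For a family of metrics $g_\rho$ with $g_0=g$, put $A=g_\rho^{-1}\partial_\rho g_\rho$. The tangential part of the Ricci tensor of $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, with an index raised by $g_\rho$, is
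\begin{equation}\label{eq:AmbientRicci}
\caR(g_\rho)=\rho\,\partial_\rho A+\tfrac12\rho(\tr A)A-(m-1)A-\tfrac12(\tr A)\id+g_\rho^{-1}\Ric(g_\rho).
\end{equation}
If $\mu$ is the $\rho^j$-coefficient of $g_\rho$, then the $\rho^{j-1}$-coefficient of $\caR(g_\rho)$ is
\begin{equation}\label{eq:Indicial}
j\left((j-m)\mu-\tfrac12(\tr\mu)\id\right)
\end{equation}
plus a polynomial in the curvature, the earlier coefficients and their covariant derivatives. Hence the conditions $\caR=O(\rho^{m-1})$ and $\tr\caR=O(\rho^m)$ determine $g_\rho$ modulo $O(\rho^m)$, as well as the trace of its $\rho^m$-coefficient. For this solution, the obstruction tensor is given by
\begin{equation}\label{eq:DefG}
\caG(g):=(-1)^m\frac{n-2}{2}\caO=-2^{m-2}(m-1)!^2\tf\bigl(\rho^{1-m}\caR(g_\rho)\bigr)\big|_{\rho=0}.
\end{equation}
We use the following facts from~\cite{FG,GH}. The tensor $\caG(g)$ is TT, it satisfies $\caG(e^{2u}g)=e^{(2-n)u}\caG(g)$, and it is the gradient of $\Qbar$:
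\begin{equation}\label{eq:FirstVariation}
\Qbar'_gh=\int_M\langle\caG(g),h\rangle\,dV_g.
\end{equation}
It is a universal linear combination of contractions of tensors $\nabla^{a_1}\Rm\otimes\dots\otimes\nabla^{a_p}\Rm$ with $\sum(a_i+2)=n$. Modulo the terms with $p\ge2$, it equals
\begin{equation}\label{eq:Leading}
-\tfrac12\Delta^{m-2}\bigl(\Delta\Ric-(\Delta J)g+(n-2)\nabla^2J\bigr),\qquad J=\frac{\Scal}{2(n-1)}.
\end{equation}

Let $J_1h=(\Delta\tr h+\delta\delta h)/(2n-2)$ be the principal part of the linearization of $J$. We define a vector field and a function, both linear in $h$, by
\begin{equation*}
X_g(h)^\flat=-\Delta^{m-1}\caB h+(n-2)\,d\Delta^{m-2}J_1h,\qquad
\psi_g(h)=-2\Delta^{m-1}J_1h.
\end{equation*}
Both vanish when $h$ is TT.

\begin{lem}\label{lem:Symbol}
There is a natural differential operator $D_g$ of order less than $n$ such that
\begin{equation*}
4\caG'_gh+\caL_{X_g(h)}g+\psi_g(h)g=-\Delta^mh+D_gh.
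\end{equation*}
\end{lem}

\begin{proof}
The terms with $p\ge2$ contain at most $n-2$ derivatives of the metric. By \eqref{eq:RicPrime} and \eqref{eq:Leading}, the principal part of $4\caG'_gh$ is therefore
\begin{equation*}
-\Delta^mh+2\delta^*\Delta^{m-1}\caB h+2(\Delta^{m-1}J_1h)g-2(n-2)\nabla^2\Delta^{m-2}J_1h.
\end{equation*}
Now use $\caL_Xg=2\delta^*X^\flat$.
\end{proof}

Fix an integer $s>2n$. Let $\caT^s$ be the space of TT-tensors of $g$ of Sobolev class $H^s$, and $\caK$ the conformal Killing operator. The trace-free tensors of class $H^s$ split $L^2$-orthogonally as $\Image\caK\oplus\caT^s$. The orthogonal projection $\Pi$ from symmetric 2-tensors onto TT-tensors is bounded on all Sobolev spaces $H^k$. We need the following standard slice lemma (compare~\cite{GV}).

\begin{lem}\label{lem:Slice}
There is a $C^1$ map $\hat g\mapsto h$ from a $C^{s+2}$-neighborhood of $g$ to $\caT^s$, which sends $g$ to $0$ and has derivative $\Pi$ there, with the following property. If $\hat g$ is smooth, then $g+h$ is smooth and equivalent to $\hat g$.
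\end{lem}

\begin{proof}
Let $\xi$ be a small vector field of class $H^{s+1}$ orthogonal to $\ker\caK$. Put $\phi_\xi(x)=\exp_x\xi(x)$ and
\begin{equation*}
h(\xi,\hat g)=\frac{n}{\tr_g\phi_\xi^*\hat g}\,\phi_\xi^*\hat g-g.
\end{equation*}
This is a $C^1$ map into the trace-free tensors of class $H^s$. The $\xi$-derivative of $\caK^*h(\xi,\hat g)$ at $(0,g)$ is the elliptic operator $\caK^*\caK$, which is invertible on the orthogonal complement of $\ker\caK$. The implicit function theorem thus solves $\caK^*h=0$ for $\xi$, and differentiating this equation shows that the resulting map has derivative $\Pi$. If $\hat g$ is smooth, the equation is a quasilinear elliptic system for $\xi$ with smooth coefficients, so $\xi$ is smooth.
\end{proof}

\section{A smoothing construction for $C^0$-small perturbations}\label{sec:Smoothing}

Let $g$ be any metric on $M$. We consider the following equation for $g_t=g+h_t$:
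\begin{equation}\label{eq:Flow}
\partial_tg_t=4\caG(g_t)+\caL_{X_g(h_t)}g_t+\psi_g(h_t)g_t.
\end{equation}
Norms and covariant derivatives are those of $g$. For $|h|\le1/2$, the right-hand side is a finite sum of contractions
\begin{equation}\label{eq:Monomial}
b(x,h)*\nabla^{a_1}h*\dots*\nabla^{a_p}h,\qquad a_1+\dots+a_p\le n,
\end{equation}
where $b$ is a universal polynomial in the curvature of $g$ and its derivatives, with coefficients smooth in $h$. We expand $b$ in $h$ in the terms with $p\le1$ and apply Lemma~\ref{lem:Symbol}. This turns \eqref{eq:Flow} into
\begin{equation}\label{eq:FlowH}
\partial_th=-\Delta^mh+D_gh+4\caG(g)+N(h),
\end{equation}
where $N(h)$ is a sum of terms \eqref{eq:Monomial} with $p\ge2$ and $a_i\ge0$. The system is quasilinear, and its leading coefficient differs from that of $-\Delta^m$ by $O(|h|)$. So it is strongly parabolic as long as $|h|$ is small.

We set $\omega=0$ if $\caG(g)=0$, and $\omega=1$ otherwise.

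\begin{lem}\label{lem:Apriori}
For every integer $K\ge0$ there are $\eps_0>0$ and $C_0$ with the following property. If $h$ is a smooth solution of \eqref{eq:FlowH} on $M\times[0,\tau]$ with $0<\tau\le1$ and $|h|\le\eps_0$, then
\begin{equation}\label{eq:Apriori}
\tau^{k/n}\sup_M|\nabla^kh_\tau|\le C_0\bigl(\|h_0\|_{C^0}+\omega\tau\bigr),\qquad0\le k\le K.
\end{equation}
\end{lem}

\begin{proof}
Multiply $g$ and $h$ by $\tau^{-2/n}$ and divide the time by $\tau$. This preserves \eqref{eq:Flow} and $|h|$. The rescaled metrics have injectivity radius bounded below, all derivatives of the curvature bounded, and $\Vol B(x,r)\le Cr^n$ for all $r$, uniformly in $\tau$. Moreover $|\nabla^k\caG(g)|\le C_k\omega\tau$ after rescaling. We work with the rescaled objects on the time interval $[0,1]$ and estimate $\nabla^kh_1$ at a point $x_0$. No constant below depends on $\tau$ or $x_0$.

Cover $M$ by balls $B_\nu=B(x_\nu,r_0)$ of a fixed small radius so that the doubled balls have bounded overlap. Take cutoff functions $\chi_\nu\ge0$ with uniformly bounded derivatives, equal to $1$ on $B_\nu$ and supported in the doubled balls. The weight $\eta=\sum_\nu e^{-d(x_0,x_\nu)}\chi_\nu$ is comparable to $e^{-d(x_0,\cdot)}$, and it satisfies $|\nabla^k\eta|\le C_k\eta$ and $\int\eta\le C$. In this proof we write
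\begin{equation*}
\|h\|_k^2=\sum_{i=0}^k\int_M|\nabla^ih|^2\eta\,dV.
\end{equation*}
Integration by parts gives $\|h\|_k^2\le C\|h\|_{k-1}\|h\|_{k+1}$. Hence, for $l\ge1$ and any $\theta>0$,
\begin{equation}\label{eq:Interpolation}
\|h\|_{l-1}\le\theta\|h\|_l+C_\theta\|h\|_0.
\end{equation}
We also claim that, if $p\ge2$, $0\le a_i\le l$ and $\sum a_i\le2l$, then
\begin{equation}\label{eq:Product}
\int_M|\nabla^{a_1}h|\cdots|\nabla^{a_p}h|\,\eta\,dV\le C\|h\|_{C^0}^{p-2}\|h\|_l^2.
\end{equation}
To see this, choose integers $b_i$ with $a_i\le b_i\le l$ and $\sum b_i=2l$. The Gagliardo--Nirenberg inequality says
\begin{equation*}
\|h\|_{W^{b_i,2l/b_i}(B_\nu)}\le C\|h\|_{C^0}^{1-b_i/l}\|h\|_{H^l(B_\nu)}^{b_i/l},
\end{equation*}
where the left-hand side is the supremum norm if $b_i=0$. We apply H\"older's inequality on $B_\nu$, multiply by $e^{-d(x_0,x_\nu)}$, and sum over $\nu$ to get \eqref{eq:Product}.

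Let $l=k+m$, and insert \eqref{eq:FlowH} into
\begin{equation*}
\frac12\frac{d}{dt}\|h\|_k^2=\sum_{i=0}^k\int_M\langle\nabla^i\partial_th,\nabla^ih\rangle\,\eta\,dV.
\end{equation*}
After integrating by parts and commuting derivatives, the two linear terms contribute at most $-\|h\|_l^2+C\|h\|_l\|h\|_{l-1}$. The term $4\caG(g)$ contributes at most $C\omega\tau\|h\|_k$.

The term $N(h)$ gives integrals of products of at least three factors $\nabla^ah$, of total order at most $2l$. At most one factor has order greater than $l$. If there is one, we integrate by parts until its order is $l$, and then the others have total order at most $l$. A derivative falling on $\eta$ or on the coefficient $b(x,h)$ neither raises the total order nor lowers the number of factors. By \eqref{eq:Product}, the contribution of $N(h)$ is at most $C\eps_0\|h\|_l^2$.

Choose an integer $N_0$ with $(N_0-1)m>K$. If $\eps_0$ is small, the above estimates and \eqref{eq:Interpolation} give
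\begin{equation}\label{eq:Energy}
\frac{d}{dt}\|h\|_k^2+\|h\|_{k+m}^2\le C\|h\|_0^2+C\omega^2\tau^2,\qquad0\le k\le N_0m.
\end{equation}
Put $I(t)=\sum_{j=0}^{N_0}(t/N_0)^j\|h_t\|_{jm}^2$. The derivative of $(t/N_0)^j$ is at most $(t/N_0)^{j-1}$, so the term it produces is absorbed by \eqref{eq:Energy} for $k=(j-1)m$. Therefore $I'\le CI+C\omega^2\tau^2$, and
\begin{equation*}
\|h_1\|_{N_0m}^2\le C\bigl(\|h_0\|_0^2+\omega^2\tau^2\bigr)\le C\bigl(\|h_0\|_{C^0}^2+\omega^2\tau^2\bigr).
\end{equation*}
The Sobolev embedding on $B(x_0,r_0)$ bounds $|\nabla^kh_1|(x_0)$ for $k\le K$. Scaling back, we obtain \eqref{eq:Apriori}.
\end{proof}

\begin{prop}\label{prop:Existence}
For every $K\ge n+1$ there are $\eps,T>0$ such that, if $h_0$ is smooth and $\|h_0\|_{C^0}\le\eps$, then \eqref{eq:Flow} has a smooth solution on $M\times[0,T]$ with $|h|\le1/2$ which satisfies \eqref{eq:Apriori} for all $\tau\in(0,T]$.
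\end{prop}

\begin{proof}
We may assume that $C_0\ge1$, that $\eps_0\le1/2$, and that the system is strongly parabolic for $|h|\le\eps_0$. Choose $\eps$ and $T$ with $C_0(\eps+T)\le\eps_0/2$. A strongly parabolic quasilinear system with smooth initial data on a compact manifold has a smooth solution for a short time (see~\cite[Sections 3 and 4]{BH}). By Lemma~\ref{lem:Apriori} with $k=0$, there is no first time in $[0,T]$ at which $\sup|h|$ reaches $\eps_0$. So \eqref{eq:Apriori} and $|h|\le\eps_0/2$ hold as long as the solution exists in $[0,T]$.

Suppose that the solution exists on $[0,T_*)$ with $T_*\le T$. It is bounded in $C^{n+1}$ near $T_*$, and the parabolic Schauder estimates then bound all its derivatives there. Hence it extends smoothly to $T_*$, and it can be continued further.
\end{proof}

\begin{lem}\label{lem:Monotone}
Along a smooth solution of \eqref{eq:Flow}, $\Qbar(g_t)$ is nondecreasing. If the initial metric is obstruction-flat, then every $g_t$ is equivalent to it.
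\end{lem}

\begin{proof}
Write $G=\caG(g_t)$, $X=X_g(h_t)$ and $\psi=\psi_g(h_t)$. Since $G$ is TT with respect to $g_t$, \eqref{eq:FirstVariation} gives $\frac{d}{dt}\Qbar(g_t)=4\int|G|_{g_t}^2dV_{g_t}$. Next we use the naturality and the conformal covariance of $\caG$, and Lemma~\ref{lem:Symbol} for the metric $g_t$ and its TT-tensor $G$. They give
\begin{equation*}
\partial_tG=-\Delta_{g_t}^mG+D_{g_t}G+\caL_XG+(1-m)\psi G.
\end{equation*}
This is a linear parabolic system with smooth coefficients. By G\aa rding's inequality, $\frac{d}{dt}\|G\|_{L^2}^2\le C\|G\|_{L^2}^2$, with $C$ depending on the solution. If $G=0$ initially, then $G=0$ for all $t$, and $\partial_tg_t=\caL_Xg_t+\psi g_t$. The pullback of $g_t$ by the flow of $-X$ then stays in one conformal class.
\end{proof}

Taking $S(\hat g)=g_T$ for the solution starting at $\hat g$, we obtain the result of this section.

\begin{thm}\label{thm:Smoothing}
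Let $g$ be obstruction-flat and $K\ge n+1$. There are $\eps>0$ and $C$ such that, for each metric $\hat g$ with $\|\hat g-g\|_{C^0}\le\eps$, there is a metric $S(\hat g)$ with
\begin{equation*}
\Qbar(S(\hat g))\ge\Qbar(\hat g),\qquad\|S(\hat g)-g\|_{C^K}\le C\|\hat g-g\|_{C^0}.
\end{equation*}
If $\hat g$ is obstruction-flat, then $S(\hat g)$ is equivalent to $\hat g$.
\end{thm}

For a general background metric, it is better to stop the flow earlier.

\begin{cor}\label{cor:Lipschitz}
For every metric $g$ there are $\eps>0$ and $C$ such that $\Qbar(\hat g)\le\Qbar(g)+C\|\hat g-g\|_{C^0}$ whenever $\|\hat g-g\|_{C^0}\le\eps$.
\end{cor}

\begin{proof}
Run the flow from $\hat g$ until the time $\tau=\|\hat g-g\|_{C^0}$, which we may assume to lie in $(0,T]$. By \eqref{eq:Apriori}, $|h_\tau|\le2C_0\tau$ and $h_\tau$ is bounded in $C^n$. So $\caG(g+\theta h_\tau)$ is bounded for $0\le\theta\le1$. Integrating \eqref{eq:FirstVariation} along this segment, we get $\Qbar(\hat g)\le\Qbar(g+h_\tau)\le\Qbar(g)+C\tau$.
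\end{proof}

\section{The local maxima of the total $Q$-curvature}\label{sec:Maxima}

We state the Lyapunov--Schmidt reduction in a form that can be used twice. Let $\Phi$ be a real-analytic function near $0\in\caT^s$ whose $L^2$-gradient is a real-analytic map $\caM$ into $\caT^{s-d}$, where $0<d\le n$. Assume that $\caM(0)=0$. Assume also that $\caA=-\caM'(0)$ is the restriction of a self-adjoint differential operator of order $d$ on trace-free tensors which has positive-definite principal symbol and commutes with $\Pi$. Let $V=\ker\caA$, and let $\pi^\perp$ be the $L^2$-projection onto its orthogonal complement $V^\perp$ in the TT-tensors.

\begin{lem}\label{lem:Reduction}
There is a unique real-analytic germ $w\colon V\to V^\perp\cap\caT^s$ with $w(0)=0$ and $\pi^\perp\caM(v+w(v))=0$. For small $v\in V$ and small $u\in V^\perp\cap\caT^s$,
\begin{equation}\label{eq:Inverse}
\|u-w(v)\|_{H^s}\le C\|\pi^\perp\caM(v+u)\|_{H^{s-d}}.
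\end{equation}
The reduced function $F(v)=\Phi(v+w(v))$ satisfies $\nabla F(v)=\caM(v+w(v))$. Moreover, $\Phi$ has a local maximum at $0$ if and only if $\caA\ge0$ and $F$ has a local maximum at $0$.
\end{lem}

\begin{proof}
The operator $\caA$ is an isomorphism $V^\perp\cap\caT^s\to V^\perp\cap\caT^{s-d}$. So $(v,u)\mapsto(v,\pi^\perp\caM(v+u))$ is a local analytic diffeomorphism, which gives $w$ and \eqref{eq:Inverse}. The formula for $\nabla F$ follows from the chain rule, and the ``only if'' part is clear.

For the converse, consider $B=(\caM'(h)-\caM'(0))\Pi$. It is $L^2$-symmetric and has norm $O(\|h\|_{H^s})$ as an operator $H^s\to H^{s-d}$. By duality the same bound holds for $H^{d-s}\to H^{-s}$, and by interpolation it holds for $H^{d/2}\to H^{-d/2}$. If $\caA\ge0$, then $\langle\caA u,u\rangle_{L^2}\ge c\|u\|_{H^{d/2}}^2$ on $V^\perp$. Hence $\Phi(v+u)$ is concave in $u$ near the origin. Since $w(v)$ is a critical point in $u$, we get $\Phi(v+u)\le F(v)\le F(0)$.
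\end{proof}

Now let $g$ be obstruction-flat and $\Phi(h)=\Qbar(g+h)$. Since $H^{s-n}$ is an algebra, $\Phi$ and its gradient $\caM$ are real-analytic, with $d=n$. We have $\caA=\frac14P$, where $P=-4\caG'_g$ is the operator of~\cite{Matsumoto}. Being a Hessian, $P$ is formally self-adjoint, and it annihilates $\Image\caK$ by invariance. By Lemma~\ref{lem:Symbol}, $P+(\caK\caK^*)^m$ has positive-definite principal symbol on trace-free tensors. It commutes with $\Pi$ and agrees with $P$ on TT-tensors, so Lemma~\ref{lem:Reduction} applies.

From now on $\caM$, $w$ and $F$ refer to this choice of $\Phi$. By uniqueness, the germs $w$ and $F$ do not depend on $s$. In particular, the Taylor coefficients of $w$ are smooth tensors. We shall use the curve selection lemma and the gradient inequality of \L ojasiewicz~\cite{Loj}. The latter states that $|F-F(0)|^{1-\theta}\le C|\nabla F|$ near $0$ for some $\theta\in(0,1)$.

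\begin{lem}\label{lem:Critical}
Let $g$ be obstruction-flat. Every obstruction-flat metric $\hat g$ sufficiently $C^0$-close to $g$ is equivalent to $g+v+w(v)$, where $\nabla F(v)=0$ and $|v|\le C\|\hat g-g\|_{C^0}$. In particular, $\Qbar(\hat g)=\Qbar(g)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Smoothing} with $K=s+2$ and Lemma~\ref{lem:Slice}, $\hat g$ is equivalent to $g+h$ with $h\in\caT^s$ and $\|h\|_{H^s}\le C\|\hat g-g\|_{C^0}$. Then $\caM(h)=0$, so $h=v+w(v)$ and $\nabla F(v)=0$. The gradient inequality gives $F(v)=F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Clearly (ii) implies (i). Assume (i). The families $g+th$ show that $\caO=0$ and $P\ge0$. Suppose that $F$ does not have a local maximum at $0$. By the curve selection lemma there is an analytic curve $v(t)$ with $v(0)=0$ and
\begin{equation*}
F(v(t))=F(0)+ct^k+O(t^{k+1}),\qquad c>0.
\end{equation*}
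Let $h(t)$ be the Taylor polynomial of degree $k$ of $v(t)+w(v(t))$. Then $g+h(t)$ is a smooth family of smooth metrics with $\Qbar(g+h(t))=\Qbar(g)+ct^k+O(t^{k+1})$, which contradicts (i). Thus (iii) holds.

Assume (iii). By Lemmas~\ref{lem:Reduction} and~\ref{lem:Slice}, $g$ maximizes $\Qbar$ in a $C^{s+2}$-neighborhood. If $\|\hat g-g\|_{C^0}$ is small, the metric $S(\hat g)$ of Theorem~\ref{thm:Smoothing} lies in this neighborhood. Therefore $\Qbar(\hat g)\le\Qbar(S(\hat g))\le\Qbar(g)$, which is (ii).

A metric for which equality holds in \eqref{eq:C0max} is itself a local maximum, so it is obstruction-flat. Lemma~\ref{lem:Critical} gives the converse. Finally, if $\caO=0$ and $P>0$, then $V=0$. So (iii) holds, and Lemma~\ref{lem:Critical} shows that equality occurs only for metrics equivalent to $g$.
\end{proof}

\section{Conformally Einstein manifolds}\label{sec:Einstein}

The linearization of the following identity at an Einstein metric is the formula in Theorem~\ref{thm:Matsumoto}. We need the nonlinear version because the linearization carries no information in the directions of $\ker L$.

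\begin{prop}\label{prop:Factorization}
Let $g$ have constant scalar curvature $2n(n-1)\lambda$ and trace-free Ricci tensor $E$. Then
\begin{equation*}
\caG(g)=-\tfrac12q(L)E+Z,
\end{equation*}
where $Z$ is a universal linear combination of contractions of products of tensors $\nabla^a\Rm$ and $\nabla^aE$, $a\le n-4$, each product having at least two factors of the latter kind.
\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo universal expressions with at least two factors $\nabla^aE$. These are preserved by covariant differentiation and by products. The bound $a\le n-4$ will follow from homogeneity.

By the Bianchi identity, $\delta E=0$. The Lichnerowicz Laplacian commutes with the trace, and $\delta\Delta_\mathrm{L}\sigma=\Delta_\mathrm{H}\delta\sigma+\nabla\Ric*\sigma$, where $\Delta_\mathrm{H}$ is the Hodge Laplacian. As $\nabla\Ric=\nabla E$, each $L^jE$ is trace-free and satisfies $\delta L^jE\equiv0$.

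Put $u=1+\lambda\rho$ and $z=\rho/u^2$. We try
\begin{equation*}
g_\rho=u^2(g+\gamma),\qquad\gamma=\sum_{j=1}^{m-1}\gamma_jz^j,
\end{equation*}
where each $\gamma_j$ is a polynomial in $L$ and $\lambda$ applied to $E$. With primes denoting $\rho$-derivatives, $A\equiv2\lambda u^{-1}\id+\gamma'$. By \eqref{eq:RicPrime},
\begin{equation*}
u^2g_\rho^{-1}\Ric(g_\rho)\equiv2(n-1)\lambda\id+E+\tfrac12L\gamma.
\end{equation*}
The multiples of $\id$ cancel in \eqref{eq:AmbientRicci}, and we are left with
\begin{equation*}
u^2\caR(g_\rho)\equiv u^2\left(\rho\gamma''+\Bigl(\frac{n\lambda\rho}{u}-m+1\Bigr)\gamma'\right)+E+\tfrac12L\gamma.
\end{equation*}
Let $\vartheta=\rho\partial_\rho$ and $\zeta=(1-\lambda\rho)/u$. The first term on the right is $z^{-1}(\vartheta^2-m\zeta\vartheta)\gamma$. From $\vartheta z=\zeta z$, $\vartheta\zeta=-2\lambda z$ and $\zeta^2=1-4\lambda z$ we find
\begin{equation*}
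z^{-1}(\vartheta^2-m\zeta\vartheta)z^j=-j(m-j)z^{j-1}+\tfrac12c_j\lambda z^j.
\end{equation*}
Accordingly we choose
\begin{equation*}
\gamma_1=\frac{E}{m-1},\qquad\gamma_j=\frac{(L+c_{j-1}\lambda)\gamma_{j-1}}{2j(m-j)}\quad(2\le j\le m-1).
\end{equation*}
Then
\begin{equation*}
u^2\caR(g_\rho)\equiv\tfrac12(L+c_{m-1}\lambda)\gamma_{m-1}z^{m-1}=\frac{q(L)E}{2^{m-1}(m-1)!^2}\,z^{m-1}.
\end{equation*}
The map \eqref{eq:Indicial} is invertible for $1\le j<m$. By induction, the coefficients of order less than $m$ of our $g_\rho$ are therefore congruent to those of the true solution. For $j=m$ the expression \eqref{eq:Indicial} is pure trace, so the assertion follows from \eqref{eq:DefG}.
\end{proof}

Let $g$ now be Einstein. The round sphere has $L>0$, and in that case $f$ is a function on a point. In all other cases, $(n-1)\Delta-\Scal$ is invertible on functions of mean zero, by the Lichnerowicz--Obata theorem if $\lambda>0$. The implicit function theorem then gives, for small $h\in\caT^s$, a unique small $u\in H^s$ such that $\bar g_h=e^{2u}(g+h)$ has constant scalar curvature and the same volume as $g$. It depends analytically on $h$, and it is smooth if $h$ is. We set
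\begin{equation*}
\caY(h)=\int_M\Scal_{\bar g_h}dV_{\bar g_h}.
\end{equation*}

Let $\bar E$ be the trace-free Ricci tensor of $\bar g_h$. Define a bundle map $\Theta_h$ on symmetric 2-tensors by
\begin{equation*}
\langle\Theta_h\sigma,\sigma'\rangle_g\,dV_g=\langle\sigma,e^{2u}\sigma'\rangle_{\bar g_h}dV_{\bar g_h}.
\end{equation*}
Then $\Theta_h-\id=O(\|h\|_{H^s})$ in $H^s$, and the gradients of $\caY$ and $\Phi$ are
\begin{equation}\label{eq:Gradients}
\caN(h)=-\Pi\Theta_h\bar E,\qquad\caM(h)=\Pi\Theta_h\caG(\bar g_h).
\end{equation}
In particular $\caN'(0)=-\frac12L$, and $L$ commutes with $\Pi$ (see~\cite[Chapters 4 and 12]{Besse}). So Lemma~\ref{lem:Reduction} applies to $\caY$ with $d=2$. It yields a germ $w_\caY$ and the function
\begin{equation*}
f(v)=\caY(v+w_\caY(v)),\qquad v\in\ker L,
\end{equation*}
of the introduction. The critical points of $f$ describe Koiso's premoduli space of Einstein metrics~\cite{Koiso83}.

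\begin{lem}\label{lem:Comparison}
Let $g$ be Einstein and not a round sphere, and assume $\ker P=\ker L$. Then, for small $v\in\ker L$,
\begin{equation*}
\|w_\caY(v)-w(v)\|_{H^s}+\bigl|\nabla F(v)-\tfrac12q(0)\nabla f(v)\bigr|\le C|v|\,|\nabla f(v)|.
\end{equation*}
\end{lem}

\begin{proof}
We first show that, for small $h\in\caT^s$,
\begin{equation}\label{eq:MN}
\bigl\|\caM(h)-\tfrac12q(L)\caN(h)\bigr\|_{H^{s-n}}\le C\|h\|_{H^s}\|\caN(h)\|_{H^{s-2}}.
\end{equation}
By density we may take $h$ smooth. Put $e=\|h\|_{H^s}\|\bar E\|_{H^{s-2}}$. As $\bar E$ is TT with respect to $\bar g_h$, we have $\|\tr_g\bar E\|_{H^{s-2}}+\|\delta_g\bar E\|_{H^{s-3}}\le Ce$. Ellipticity of $\caK^*\caK$ gives $\|\bar E-\Pi\bar E\|_{H^{s-2}}\le Ce$, and hence
\begin{equation*}
\|\caN(h)+\bar E\|_{H^{s-2}}\le Ce.
\end{equation*}
In particular $\|\bar E\|_{H^{s-2}}\le2\|\caN(h)\|_{H^{s-2}}$ for small $h$. Next apply Proposition~\ref{prop:Factorization} to $\bar g_h$. The remainder satisfies $\|Z\|_{H^{s-n}}\le C\|\bar E\|_{H^{s-2}}^2\le Ce$. The operators $q(L)$ of $\bar g_h$ and of $g$ differ by $O(\|h\|_{H^s})$ as maps $H^{s-2}\to H^{s-n}$. Therefore
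\begin{equation*}
\bigl\|\caG(\bar g_h)+\tfrac12q(L)\bar E\bigr\|_{H^{s-n}}\le Ce,
\end{equation*}
and \eqref{eq:MN} follows from \eqref{eq:Gradients}.

Take $h=v+w_\caY(v)$. Then $\caN(h)=\nabla f(v)$ lies in $\ker L$, so \eqref{eq:MN} reads
\begin{equation*}
\caM(h)=\tfrac12q(0)\nabla f(v)+O(|v|\,|\nabla f(v)|).
\end{equation*}
The first term on the right is annihilated by $\pi^\perp$. Hence \eqref{eq:Inverse} gives the bound for $w_\caY-w$. Since $\caM$ is Lipschitz and $\nabla F(v)=\caM(v+w(v))$, the other bound follows.
\end{proof}

\begin{lem}\label{lem:TwoFunctions}
Let $f_1$ and $f_2$ be real-analytic near $0\in\bbR^k$, with the same critical points, one of which is $0$. If $\langle\nabla f_1,\nabla f_2\rangle\ge0$, then $f_1$ has a local maximum at $0$ if and only if $f_2$ does.
\end{lem}

\begin{proof}
By symmetry it is enough to prove one direction. Let $f_1(0)=f_2(0)=0$ and $f_1\le0$. Along a nonconstant solution of $\dot v=\nabla f_1(v)$ near $0$, the gradient inequality gives $\frac{d}{dt}(-f_1)^\theta\le-c|\dot v|$. A solution starting at a small $v_0$ thus has length at most $C|f_1(v_0)|^\theta$. So it stays near $0$ and converges to a critical point $v_\infty$. The function $f_2$ does not decrease along it, and $f_2(v_\infty)=0$ by the gradient inequality for $f_2$. Hence $f_2(v_0)\le0$.
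\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Einstein}]
The round sphere has $P>0$ and maximizes the Yamabe constant, so for it everything follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Critical}. We exclude it from now on. In all three cases $P=Lq(L)$ has the same kernel as $L$, so Lemma~\ref{lem:Comparison} applies.

(1) The number $q(0)$ is a positive multiple of $\lambda^{m-1}$. By Lemma~\ref{lem:Comparison}, $F$ and $\lambda^{m-1}f$ satisfy the hypotheses of Lemma~\ref{lem:TwoFunctions} near $0$. Now apply Theorem~\ref{thm:Main}.

(2) The hypotheses of (1) hold, and $Lq(L)\ge0$. By (1) and Lemma~\ref{lem:Reduction}, $[g]$ is a $C^0$-local maximum of $\Qbar$ if and only if $\caY$ has a local maximum at $0\in\caT^s$, for one or equivalently for every $s>2n$. B\"ohm--Wang--Ziller~\cite[Theorem C]{BWZ} proved that constant scalar curvature metrics sufficiently close to an Einstein metric other than the round sphere are Yamabe minimizers. So, for large $s$ and small smooth $h\in\caT^s$, the Yamabe constant of $[g+h]$ is $\Vol(M,g)^{2/n-1}\caY(h)$. The assertion follows from Lemma~\ref{lem:Slice} and the density of smooth tensors in $\caT^s$.

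(3) We claim that $f$ is constant. Given $v\in\ker L$, apply Lemma~\ref{lem:Slice} to a family of Einstein metrics with initial velocity $v$. We obtain $h_t=tv+o(t)$ such that $g+h_t$ is conformal to an Einstein metric, by a factor tending to $1$ in $H^s$. By uniqueness $\bar g_{h_t}$ is Einstein, so $\caN(h_t)=0$. Thus $\nabla f$ vanishes along a curve $tv+o(t)$. If $f-f(0)$ were nonzero, the gradient of its lowest homogeneous part would vanish at every $v$, which is impossible. This proves the claim. By Lemma~\ref{lem:Comparison}, $F$ is constant too. So condition (iii) of Theorem~\ref{thm:Main} reduces to $L^m\ge0$.

Finally, let $\hat g$ be obstruction-flat and $C^0$-close to $g$. By Lemma~\ref{lem:Critical} it is equivalent to $g+h$, where $h=v+w(v)$ and $\nabla F(v)=0$. We have $\nabla f(v)=0$, by Lemma~\ref{lem:Comparison} in cases (1) and (2), and because $f$ is constant in case (3). The same lemma then gives $w(v)=w_\caY(v)$, and so $\caN(h)=0$. We saw in its proof that this implies $\bar E=0$.
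\end{proof}

\begin{ex}
Suppose that $M$ is oriented and that its universal cover carries a nonzero parallel spinor. Then $g$ is Ricci-flat with $L\ge0$~\cite{DWW}, and it is integrable~\cite{AKWW}. Hence $\Qbar\le0$ in a $C^0$-neighborhood of $g$, with equality only for conformally Ricci-flat metrics.
\end{ex}

\begin{ex}
The condition $L\ge0$ does not suffice when $\lambda>0$. The bi-invariant metric on $\mathrm{SU}(3)$ has $L\ge0$~\cite{Koiso80}. By \eqref{eq:Gradients}, the cubic term of $f$ is a nonzero multiple of Koiso's obstruction $\langle E''(v,v),v\rangle_{L^2}$, and this does not vanish identically~\cite{BHMW}. So this metric is not a pathwise local maximum of $\Qbar$.
\end{ex}

\begin{ex}
Nor is $L\ge0$ necessary. On the product $(S^4\times S^4,g_1+g_2)$ of unit spheres, $L$ acts as $\Delta+2$ on the trace-free tensors of either factor, as $\Delta$ on mixed tensors, and as $\Delta-6$ on tensors $\varphi(g_1-g_2)$. There are no parallel mixed tensors, and $\varphi(g_1-g_2)$ is divergence-free only for constant $\varphi$. So the only nonpositive eigenvalue on TT-tensors is $-6=-28\lambda$. Since $(c_1,c_2,c_3)=(20,24,12)$, we have $P>0$, and the metric is a $C^0$-local maximum.
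\end{ex}

\section{Explicit calculations for convex hypersurfaces}\label{sec:Convex}

In this section $n\ge6$, $2\le k\le n-2$ and $l=n-k$. Let $Q_k$ be the $Q$-curvature of $S^k\times\bbR^l$, which is a constant.

We compute it from the Poincar\'e metric $g_+=r^{-2}(dr^2+g_\rho)$, where $\rho=-r^2/2$ and $g_\rho$ is the solution described in Section~\ref{sec:Prelim}. By~\cite[Chapters 3 and 4]{FG}, the tangential part of the endomorphism $g_+^{-1}\Ric(g_+)+n\id$ is $O(r^n)$, while its tangential trace and its normal component are $O(r^{n+2})$. If $v_n$ is the $r^n$-coefficient of $dV_{g_\rho}/dV_g$, then by Graham--Zworski~\cite{GZ}
\begin{equation}\label{eq:GZ}
\Qbar=(-1)^m2^{n-1}m!\,(m-1)!\int_Mv_n\,dV_g.
\end{equation}
The next lemma is an instance of the Hamilton--Jacobi method of de Boer--Verlinde--Verlinde~\cite{dBVV}.

\begin{lem}\label{lem:Recursion}
Let $\kappa=2(n-1-k)/k$. Define $u_1,\dots,u_{m-1}$ and $S_2,\dots,S_m$ by $u_1=1$ and
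\begin{equation}\label{eq:Recursion}
S_j=\sum_{i=1}^{j-1}\bigl(\kappa i(j-i)-m+j\bigr)u_iu_{j-i},\qquad
u_j=\frac{S_j}{2(m-j)}\quad(2\le j<m).
\end{equation}
Then $Q_k$ is a positive multiple of $(-1)^{m-1}S_m$.
\end{lem}

\begin{proof}
We work on the product of $S^k$ with a flat torus. With $t=-\log r$, we may take $g_+=dt^2+e^{2\alpha}g_{S^k}+e^{2\beta}g_{\mathrm{flat}}$, where $\alpha$ and $\beta$ are functions of $t$. Put $a=\dot\alpha$, $b=\dot\beta$, $H=ka+lb$ and $x=e^{-2\alpha}=r^2+O(r^4)$. Then $a$ and $b$ are power series in $x$ with constant term $1$, and $d/dt=-2aD$, where $D=x\,d/dx$. The eigenvalues of $g_+^{-1}\Ric(g_+)+n\id$ in the normal, spherical and flat directions are
\begin{equation*}
e_0=n-\dot H-ka^2-lb^2,\qquad e_1=n-\dot a-Ha+(k-1)x,\qquad e_2=n-\dot b-Hb.
\end{equation*}
Let $\equiv$ denote equality modulo $O(x^{m+1})$. We know that $e_0\equiv0$, $ke_1+le_2\equiv0$ and $e_2=O(x^m)$.

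The volume density $W=e^{k\alpha+l\beta}=r^{-n}(1+\dots+v_nr^n+\cdots)$ satisfies $\frac{d}{dt}(Wb)=W(n-e_2)$. The left-hand side has no constant term as a series in $r$. Therefore $e_2\equiv nv_nx^m$.

Set $U=(H-b)/(n-1)$ and $\sigma=k(a-b)/(n-1)$. We have
\begin{equation*}
(n-1)\dot U=ka(b-a)+e_2-e_0,
\end{equation*}
and so $\sigma\equiv2DU+\frac{n}{n-1}v_nx^m$. On the other hand, $e_0-ke_1-le_2\equiv0$ gives
\begin{equation*}
n(n-1)+k(k-1)x\equiv H^2-ka^2-lb^2=(n-1)\left(nU^2-2U\sigma-\tfrac12\kappa\sigma^2\right).
\end{equation*}
Eliminating $\sigma$, we arrive at
\begin{equation*}
mU^2-2U\,DU-\kappa(DU)^2\equiv m+\frac{k(k-1)}{2(n-1)}x+\frac{n}{n-1}v_nx^m.
\end{equation*}
The coefficient of $x$ shows that $U=1+cx+O(x^2)$ with $c>0$. Write $U=1+\sum_{j\ge1}u_j(cx)^j$. For $2\le j\le m$, the coefficient of $(cx)^j$ on the left is $2(m-j)u_j-S_j$. This proves \eqref{eq:Recursion} and $nv_n=-(n-1)c^mS_m$. Now use \eqref{eq:GZ}.
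\end{proof}

\begin{prop}\label{prop:Signs}
For every even $n\ge6$, we have $(-1)^{m-1}Q_2>0$ and $(-1)^mQ_4>0$.
\end{prop}

\begin{proof}
For $k=2$ we have $\kappa=2m-3$. All the coefficients in \eqref{eq:Recursion} are positive, so $S_m>0$.

For $k=4$ we have $\kappa=m-\frac52$ and $S_2=-\frac12$, and we must show $S_m<0$. Put $y_j=-u_j$, so that $y_2=1/(4(m-2))$. For $3\le j\le m$,
\begin{equation}\label{eq:RecursionY}
-S_j=2p_jy_{j-1}-Z_j,\qquad Z_j=\sum_{i=2}^{j-2}\bigl(\kappa i(j-i)-m+j\bigr)y_iy_{j-i},
\end{equation}
where $p_j=(j-2)(m-\frac32)-\frac12$. As $Z_3=0$, the case $m=3$ is settled.

Let $m\ge4$, and put $\beta_j=p_j/(m-j)$ for $3\le j<m$. Then $\beta_3>1$, and $\beta_j\ge(j-2)\beta_3$ because $p_j\ge(j-2)p_3$. The ratios $r_j=y_j/y_{j-1}$ begin with $r_3=\beta_3$. We prove by induction on $j=4,\dots,m$ that
\begin{equation}\label{eq:Induction}
2p_{j-1}y_{j-1}\le-S_j\le2p_jy_{j-1}.
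\end{equation}
For $j<m$ this implies $y_j>0$ and $\beta_{j-1}\le r_j\le\beta_j$. For $j=m$ it implies $S_m<0$.

Assume \eqref{eq:Induction} for all smaller indices. Then $y_2,\dots,y_{j-1}$ are positive, $1<r_3\le\dots\le r_{j-1}$, and $r_i\ge(i-3)r_3$ for $4\le i<j$. Note also that $y_2\le1/(4(j-2))$. Consider $\sum_{i=2}^{j-2}i(j-i)y_iy_{j-i}$. The terms with $i\in\{2,j-2\}$ contribute at most
\begin{equation*}
4(j-2)y_2y_{j-2}\le y_{j-1}.
\end{equation*}
If $j\ge6$, there are $j-5$ further terms. For these, the monotonicity of the ratios gives
\begin{equation*}
y_iy_{j-i}\le y_3y_{j-3}=\frac{r_3\,y_2\,y_{j-1}}{r_{j-1}r_{j-2}}\le\frac{y_2\,y_{j-1}}{(j-4)(j-5)}.
\end{equation*}
Since $i(j-i)\le j^2/4$, they contribute at most $\frac{j^2}{16(j-2)(j-4)}y_{j-1}\le y_{j-1}$. The coefficients in $Z_j$ lie between $0$ and $\kappa i(j-i)$, so $0\le Z_j\le2\kappa y_{j-1}$. As $p_j-\kappa=p_{j-1}+1$, \eqref{eq:Induction} follows from \eqref{eq:RecursionY}.
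\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Global}]
(1) Let $\chi$ be a smooth convex function on $\bbR$ which vanishes exactly on $(-\infty,0]$. For $R\ge1$ consider the compact convex hypersurface
\begin{equation*}
\Sigma_R=\{(x,y)\in\bbR^l\times\bbR^{k+1}:\chi(|x|-R)+|y|^2=1\}.
\end{equation*}
The part where $|x|\le R$ is the product of $S^k$ with a ball of radius $R$. The rest has volume $O(R^{l-1})$, and its second fundamental form is bounded with all derivatives, uniformly in $R$. Hence
\begin{equation*}
\Qbar(\Sigma_R)=Q_k\Vol(S^k)\Vol(B^l)R^l+O(R^{l-1}).
\end{equation*}
By Proposition~\ref{prop:Signs}, this tends to $+\infty$ for one of $k=2,4$ and to $-\infty$ for the other.

Adding a small positive multiple of $|x|^2$ to the defining function makes its Hessian positive definite and changes $\Qbar$ arbitrarily little. Convex combinations of two such functions define a smooth family of compact strictly convex hypersurfaces. So all intermediate values are attained. The curvature operators are positive by the Gauss equation.

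(2) By (1), there is a metric $\hat g$ on $S^n$ with $\Qbar(\hat g)>\Qbar(S^n)$, the latter denoting the value for the round metric. We may assume that $\hat g$ is flat near a point. Indeed, we can interpolate with the Euclidean metric in a normal coordinate ball of radius $r$. After rescaling this ball to unit size, both the old and the new metric tend smoothly to the Euclidean one as $r\to0$. Since $Q\,dV$ is scale invariant, the change in $\Qbar$ tends to $0$.

After a diffeomorphism, $\hat g$ is conformal to the round metric near the north pole. By stereographic projection and a dilation, it is then conformal to $g_{\bbR^n}+\sigma$, where $\sigma$ is supported in the unit ball. Choose a positive function $\varphi$, equal to $1$ near that ball, such that $\varphi g_{\bbR^n}$ extends to a metric on $S^n$. Comparing $\varphi(g_{\bbR^n}+\sigma)$ with $\varphi g_{\bbR^n}$, we find
\begin{equation*}
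c:=\int_{\bbR^n}Q_{g_{\bbR^n}+\sigma}\,dV_{g_{\bbR^n}+\sigma}=\Qbar(\hat g)-\Qbar(S^n)>0.
\end{equation*}

Given $(M,g)$, choose $i$ distinct points. Let $g_i$ be obtained from $g$ by adding $\sigma_{ab}(x/r_i)\,dx^adx^b$ in normal coordinates around each of them. For small $r_i$ we have $\Lambda^{-1}g\le g_i\le\Lambda g$, where $\Lambda$ depends only on $\sigma$, and hence only on $n$. By scale invariance, $\Qbar(g_i)-\Qbar(g)$ tends to $ic$ as $r_i\to0$ with $i$ fixed. We choose $r_i\le e^{-i}$ so small that this difference is at least $ic/2$. Finally, $\|g_i-g\|_{W^{j,p}}\le Ci\,r_i^{n/p-j}$, which tends to $0$ if $jp<n$.
\end{proof}

\end{document}
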